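\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cay}{\operatorname{Cay}}

\title{Payan's Gap for $t$-Fold Colourings Has Width $t^{1/2+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Payan's theorem, the chromatic number of a cubelike graph jumps from two to four as soon as the graph is not bipartite. If every vertex must receive $t$ colours, a bipartite graph needs at most $2t$ colours, and Payan's theorem implies that every other cubelike graph needs at least $2t+2$.

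We show that the gap grows with $t$, and determine its width up to a factor $O(\sqrt{\log t})$. Every non-bipartite cubelike graph needs at least $2t+\sqrt t/5$ colours, and some non-bipartite cubelike $(0,2)$-graph needs only $2t+O(\sqrt{t\log t})$. For ordinary colourings, this gives gaps of unbounded length among the chromatic numbers of cubelike graphs with large twin classes.
\end{abstract}

\section{Background and statement}

Graphs are finite and simple, and logarithms are natural. A graph is \emph{cubelike} if it is a Cayley graph $\Cay(V,S)$ of a vector space $V$ over $\F_2$. It is a \emph{$(0,2)$-graph} if any two distinct vertices have either no common neighbour or exactly two.

\begin{definition}
A \emph{$t$-fold colouring} with $k$ colours gives each vertex a $t$-element subset of $\{1,\dots,k\}$, so that adjacent vertices receive disjoint sets. Equivalently, it is a homomorphism to the Kneser graph $K(k,t)$. The least possible $k$ for a graph $G$ is denoted by $\chi_t(G)$.
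\end{definition}

Payan \cite{Payan} discovered that a non-bipartite cubelike graph needs at least four colours. His theorem has been extended to further abelian groups by Krebs and Sankar \cite{KS}, and to finite $(0,2)$-graphs by Williamson \cite{Williamson}. These extensions enlarge the class of graphs, but the gap still consists of the single value three. A long-standing question is whether cubelike graphs have other gaps; see \cite{Brouwer}.

Stahl \cite{Stahl} showed that $\chi_t(G)\ge\chi(G)+2t-2$ whenever $G$ has an edge. Payan's theorem therefore gives $\chi_t(G)\ge 2t+2$ for non-bipartite cubelike $G$, and we know of no better published bound. Ordinary chromatic numbers cannot improve it, because there are four-chromatic cubelike graphs of arbitrarily large odd girth, with fractional chromatic number tending to two. Our main result gives the true order of the gap.

\begin{theorem}\label{thm:main}
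There is an absolute constant $C$ such that the following hold for all $t\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every non-bipartite cubelike graph $G$ satisfies $\chi_t(G)\ge 2t+\sqrt t/5$.
\item Some non-bipartite cubelike $(0,2)$-graph $G$ satisfies $\chi_t(G)\le 2t+C\sqrt{t\log t}$.
\end{enumerate}
\end{theorem}

Thus Payan's theorem holds with $K_3$ replaced by any Kneser graph $K(k,t)$ with $k-2t<\sqrt t/5$, although these graphs have unbounded chromatic number. It fails once $k-2t\ge C\sqrt{t\log t}$. The consequence for ordinary colourings is Corollary~\ref{cor:gaps}.

We do not decide whether a cubelike graph can have chromatic number five. We also leave open whether (a) extends to all finite $(0,2)$-graphs, and whether the logarithm in (b) is needed.

For (a), we use the Borsuk--Ulam theorem to find a balanced product measure with few random coordinates. This device goes back to Hobby and Rice \cite{HR}, and it was combined with random rounding in the work of Dupr\'e la Tour and Fujii \cite{DF} and of Hollender, Manurangsi, Meka and Suksompong \cite{HMMS} on non-additive discrepancy. We combine it with an isoperimetric inequality of Talagrand.

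Most of the work is in (b). Colouring a cube by random half-spaces and taking a union bound gives only $2t+O(t^{2/3})$, because exceptional vertices lie close to too many of the bounding hyperplanes. We show that these vertices fall into small, well separated clusters, and bend the hyperplanes around each cluster, one scale at a time. Splitting bad events into small components and repairing them separately is an idea of Beck \cite{Beck}.

\section{The folded-cube reduction}

Write $Q_n=\{-1,1\}^n$. Two points of $Q_n$ are \emph{neighbours} if they differ in exactly one coordinate. For even $n\ge2$, the \emph{folded cube} $F_n$ has vertex set $Q_n$, with $x$ adjacent to $y$ when $-y$ is equal to $x$ or is a neighbour of $x$.

In additive notation, $F_n$ is the Cayley graph of $\F_2^n$ with generators $\mathbf 1,\mathbf 1+e_1,\dots,\mathbf 1+e_n$. The only linear relation among these generators is that all $n+1$ of them sum to zero. Since $n+1$ is odd, $F_n$ is a non-bipartite $(0,2)$-graph.

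\begin{definition}
A \emph{separator} on $Q_n$ is a function $h:Q_n\to\{-1,0,1\}$ such that $h(-x)=-h(x)$ for all $x$, and no two neighbours have the values $1$ and $-1$.
\end{definition}

\begin{lemma}\label{lem:reduction}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a non-bipartite cubelike graph has a $t$-fold colouring with $k$ colours, then some $Q_n$ carries $k$ separators, exactly $k-2t$ of which vanish at each point.
\item If $n$ is even and $Q_n$ carries $t+\mu$ separators, at most $\mu$ of which vanish at each point, then $\chi_t(F_n)\le 2t+2\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first recall why some $F_n$ maps to $G=\Cay(V,S)$; see \cite{Payan,BNT}. An odd cycle gives $s_0,\dots,s_n\in S$ with sum zero and $n$ even. Put
\[
    \pi(x)=\sum_{i:\,x_i=-1}(s_0+s_i).
\]
Then $\pi(-x)=\pi(x)+s_0$. If $y$ differs from $x$ only in coordinate $i$, then $\pi(-y)=\pi(x)+s_i$. So $\pi$ is a homomorphism, and $F_n$ has a $t$-fold colouring $c$ with $k$ colours.

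Let $h_i(x)$ be $1$ if $i\in c(x)$, be $-1$ if $i\in c(-x)$, and be $0$ otherwise. The sets $c(x)$ and $c(-x)$ are disjoint, so $h_i$ is well defined and odd, and exactly $k-2t$ of the $h_i$ vanish at $x$. If neighbours $x,y$ had $h_i(x)=1$ and $h_i(y)=-1$, the adjacent vertices $x$ and $-y$ would share colour $i$.

(b) Give $x$ the colour $(i,h_i(x))$ for each $i$ with $h_i(x)\ne0$. Every vertex receives at least $t$ of the $2(t+\mu)$ colours. If adjacent vertices $x,y$ shared a colour, then some $h_i$ would take opposite nonzero values at $x$ and $-y$. These points are equal or neighbours, so this is impossible. Now discard surplus colours.
\end{proof}

\section{A balancing lemma for separators}

We use the following inequality of Talagrand \cite{Talagrand}. Let $B\subseteq Q_m$ have density $\beta$. For $x\in B$, let $d_B(x)$ be the number of neighbours of $x$ outside $B$, and put $d_B(x)=0$ for $x\notin B$. Then, under the uniform measure,
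\begin{equation}\label{eq:talagrand}
    \E\sqrt{d_B}\ \ge\ \sqrt2\,\beta(1-\beta).
\end{equation}

\begin{lemma}\label{lem:balancing}
Among any $k$ separators on $Q_n$, at least $\sqrt k/6$ vanish at some common point.
\end{lemma}

\begin{proof}
Let the separators be $h_1,\dots,h_k$. For a unit vector $y=(y_0,\dots,y_k)$, cut $[0,n]$ into consecutive intervals of lengths $ny_0^2,\dots,ny_k^2$, and let $g_y$ be equal to the sign of $y_j$ on the $j$th interval. Put
\[
    p_i(y)=\int_{i-1}^{i}g_y\qquad(1\le i\le n).
\]
Each $p_i$ is continuous and odd, and at most $k$ of the numbers $p_i(y)$ lie in $(-1,1)$. Let $X\in Q_n$ have independent coordinates with means $p_i(y)$. The map
\[
    y\longmapsto\bigl(\E h_1(X),\dots,\E h_k(X)\bigr)
\]
from the sphere $S^k$ to $\R^k$ is continuous and odd. By the Borsuk--Ulam theorem it has a zero. Fix such a $y$.

Let $X'$ be an independent copy of $X$, and let $Q$ be the smallest subcube containing $X$ and $X'$. It has dimension at most $k$. Conditionally on $Q$, each of $X$ and $X'$ is uniform on $Q$.

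Let $h$ be one of the separators, and let $\alpha$ and $\zeta$ be the densities in $Q$ of $\{h=1\}$ and $\{h=0\}$. Apply \eqref{eq:talagrand} in $Q$ to $B=\{h\ne1\}$. The function $d_B$ is at most $k$ and is supported on $\{h=0\}$. Hence
\[
    \sqrt k\,\zeta\ \ge\ \sqrt2\,\alpha(1-\alpha)
    \ \ge\ \frac{\min(\alpha,1-\alpha)}{\sqrt2}
    \ \ge\ \frac{\Prob\bigl(h(X)=1,\ h(X')\ne1\mid Q\bigr)}{\sqrt2}.
\]
Put $z=\Prob(h(X)=0)$. Since $\E h(X)=0$, we have $\Prob(h(X)=1)=(1-z)/2$. Taking expectations and using independence gives
\[
    \sqrt k\,z\ \ge\ \frac{1-z^2}{4\sqrt2}.
\]
If $z<1/(6\sqrt k)$, then the left side is less than $1/6$, while the right side exceeds $35/(144\sqrt2)>1/6$. Thus $z\ge1/(6\sqrt k)$, and the expected number of separators vanishing at $X$ is at least $\sqrt k/6$.
\end{proof}

\section{A clustering lemma for Gaussian hyperplanes}

In this section and the next, $J$ is a sufficiently large integer, and
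\[
    n=4^J,\qquad k=200n,\qquad K=4\sqrt J,\qquad w_j=2^{-j}\sqrt n .
\]
Let $L$ be the index with $18\sqrt J\le w_L<36\sqrt J$. Put $D_0=200\sqrt n$, and for $1\le j\le L$ put
\[
    \eta_j=2^{-\min(j,L-j)/8},\qquad
    D_j=(1+\eta_j)^5D_{j-1},\qquad
    U_j=\eta_j^2w_j\sqrt n .
\]
Since $\sum_j\eta_j<25$, we have $D_L\le e^{125}D_0$. Since $\eta_j^4w_j^2\ge w_L^2\ge J$, we also have
\begin{equation}\label{eq:U}
    U_j^2\ge Jn.
\end{equation}

For $y\in\R^k$ and $s>0$, define
\[
    \Psi_s(y)=\frac1s\sum_{i=1}^k\exp\Bigl(-\frac{y_i^2}{2s^2}\Bigr).
\]
This measures how densely the coordinates of $y$ lie within distance about $s$ of zero. If $g$ is a standard Gaussian vector in $\R^k$, then
\begin{equation}\label{eq:heat}
    \E\,\Psi_s(y+ag)=\Psi_{\sqrt{s^2+a^2}}(y),
    \qquad\text{and}\qquad
    \Psi_s(y)\le\frac{s'}{s}\,\Psi_{s'}(y)\quad(s\le s').
\end{equation}
We use Chernoff's bounds in the following form. Let $Y$ be a sum of independent random variables with values in $[0,1/s]$, and let $M>0$ and $0<\eta\le1$. Then
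\begin{align}
    \Prob\bigl(Y>(1+\eta)M\bigr)&\le e^{-\eta^2sM/3}
        &&\text{if }\E Y\le M,\label{eq:upper}\\
    \Prob(Y\le M)&\le e^{-\eta^2sM/8}
        &&\text{if }\E Y\ge(1+\eta)M.\label{eq:lower}
\end{align}

Let $A$ and $Z_{j,\ell}$, for $1\le j\le L$ and $1\le\ell\le n$, be independent $k\times n$ matrices with independent standard Gaussian entries. For $x\in Q_n$, obtain $\zeta_{j,\ell}(x)\in\R^k$ from $Z_{j,\ell}x/\sqrt n$ by replacing each coordinate with the nearest point of $[-K,K]$. Each $\zeta_{j,\ell}$ is an odd function.

We shall start from $Ax$ and add, at stage $j$, a multiple of some $\zeta_{j,\ell}(x)$. The multiplier will lie in
\[
    \mathcal A_j=\bigl\{\sqrt3\,i/w_j:\ i=0,1,\dots,w_j^2\bigr\}\subseteq[0,\sqrt3\,w_j].
\]
A \emph{history} for stage $j$ is a list $u=(a_i,\ell_i)_{1\le i<j}$ with $a_i\in\mathcal A_i$ and $1\le\ell_i\le n$. Write
\[
    \rho(x,u)=Ax+\sum_{i<j}a_i\,\zeta_{i,\ell_i}(x).
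\]

\begin{definition}
A point $x\in Q_n$ is \emph{$j$-suspect} if there are a history $u$ for stage $j$ and a number $a\in\mathcal A_j$ such that
\begin{equation}\label{eq:suspect}
    \Psi_{2w_j}\bigl(\rho(x,u)\bigr)\le D_{j-1}
    \qquad\text{and}\qquad
    \Psi_{\sqrt{w_j^2+a^2}}\bigl(\rho(x,u)\bigr)>(1+\eta_j)^3D_{j-1}.
\end{equation}
Two $j$-suspect points $x,x'$ are \emph{linked} if $x'$ is within Hamming distance $2w_j^2$ of $x$ or of $-x$. The components of this relation are the \emph{$j$-clusters}. The \emph{halo} of a $j$-cluster is the set of points at Hamming distance less than $w_j^2$ from it.
\end{definition}

The $j$-suspect points are determined by $A$ and the matrices $Z_{i,\ell}$ with $i<j$. Clusters and halos are invariant under $x\mapsto-x$. The halos of two different $j$-clusters are disjoint, and no point of one is a neighbour of a point of the other.

\begin{lemma}\label{lem:clusters}
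Fix $1\le j\le L$. With probability at least $1-2^{-n}$, the halo of every $j$-cluster has at most $e^{23U_j}$ points.
\end{lemma}

\begin{proof}
Write $w,\eta,U,D$ for $w_j,\eta_j,U_j,D_{j-1}$. We condition on all the matrices $Z_{i,\ell}$, so that only $A$ is random. Put
\[
    \sigma^2=4w^2/\eta,\qquad m=\lceil n/U\rceil .
\]
For $x_1,\dots,x_l\in Q_n$, let $N(x_1,\dots,x_l)$ be the set of points of $Q_n$ at Euclidean distance less than $\sigma$ from the linear span of $x_1,\dots,x_l$.

We first show that, for $l\le m$,
\begin{equation}\label{eq:count}
    \text{at most $e^{23U}$ points lie within Hamming distance $2w^2$ of $N(x_1,\dots,x_l)$.}
\end{equation}
For a vector $v$ in the span, let $\operatorname{sgn}v\in Q_n$ be its vector of signs, with zero counted as positive. Any $l+1$ coordinates of $v$ satisfy a nontrivial linear relation that is independent of $v$, and this relation excludes one pattern of signs on those coordinates. By the Sauer--Shelah lemma, there are at most $(n+1)^l$ vectors $\operatorname{sgn}v$. By \eqref{eq:U},
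\[
    m\log(n+1)\le(U/J+1)\cdot2J\le3U.
\]
If $x\in Q_n$ and $\|x-v\|<\sigma$, then $x$ and $\operatorname{sgn}v$ differ in fewer than $\sigma^2$ coordinates. So every point counted in \eqref{eq:count} is within Hamming distance $q=8w^2/\eta$ of some $\operatorname{sgn}v$.

A Hamming ball of radius $q\ge1$ has at most $(en/q)^q$ points if $q\le n$, and $2^n$ points otherwise. In both cases the logarithm of its size is at most $4q^{3/4}n^{1/4}$. Since $2^{-j/2}\le\eta^4$,
\[
    4q^{3/4}n^{1/4}\le20\,\eta^{-3/4}\,2^{-j/2}\,w\sqrt n\le20U.
\]
This proves \eqref{eq:count}.

We next show that, if $x\notin N(x_1,\dots,x_l)$, then
\begin{equation}\label{eq:fresh}
    \Prob\bigl(x\text{ is $j$-suspect}\mid Ax_1,\dots,Ax_l\bigr)\le e^{-49U}.
\end{equation}
Fix $u$ and $a$, and put $s=\sqrt{w^2+a^2}\in[w,2w]$. Under the conditioning, $\rho(x,u)$ has the form $y+\tau g$. Here $y$ is fixed, $g$ is a standard Gaussian vector, and $\tau\ge\sigma$ is the distance from $x$ to the span. Put $M=\E\Psi_{2w}(y+\tau g)$. By \eqref{eq:heat},
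\[
    \E\Psi_s(y+\tau g)\le\sqrt{\frac{4w^2+\tau^2}{s^2+\tau^2}}\;M\le(1+\eta)M.
\]
If $M\ge(1+\eta)D$, then by \eqref{eq:lower} the first condition in \eqref{eq:suspect} has probability at most $e^{-\eta^2wD/4}$. Otherwise $\E\Psi_s(y+\tau g)\le(1+\eta)^2D$, and by \eqref{eq:upper} the second condition has probability at most $e^{-\eta^2wD/3}$. Both bounds are at most $e^{-50U}$, because $D\ge200\sqrt n$. There are at most $n^{2J}\le e^U$ choices of $(u,a)$, so \eqref{eq:fresh} follows.

Call a sequence $x_1,\dots,x_{m+1}$ \emph{admissible} if, for $1\le l\le m$, the point $x_{l+1}$ lies outside $N(x_1,\dots,x_l)$ but within Hamming distance $2w^2$ of it. This notion does not depend on $A$. By \eqref{eq:count}, there are at most $2^ne^{23Um}$ admissible sequences. Whether $x_l$ is $j$-suspect is determined by $Ax_l$. So, by \eqref{eq:fresh}, the probability that some admissible sequence consists of $j$-suspect points is at most
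\[
    2^ne^{23Um}e^{-49Um}\le2^ne^{-26n}\le2^{-n}.
\]

Suppose that there is no such sequence, and choose a point $x_1$ in a $j$-cluster. Given $x_1,\dots,x_l$, suppose that the cluster is not contained in $N(x_1,\dots,x_l)$. Then some point $x_{l+1}$ of the cluster lies outside this set and is linked to a point inside it. The set is invariant under $x\mapsto-x$, so $x_{l+1}$ is within Hamming distance $2w^2$ of it. This process cannot produce $m+1$ points. Hence the cluster is contained in some $N(x_1,\dots,x_l)$ with $l\le m$, and \eqref{eq:count} bounds its halo.
\end{proof}

\section{The bent hyperplanes}

We now correct $Ax$ on the halos, proceeding from the largest scale to the smallest.

\begin{lemma}\label{lem:bent}
There is an odd map $\rho:Q_n\to\R^k$ such that $\Psi_{w_L}(\rho(x))\le D_L$ for every $x$, and
\[
    \|\rho(x)-\rho(x')\|_\infty\le36\sqrt J
\]
for all neighbours $x,x'$.
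\end{lemma}

\begin{proof}
We construct odd maps $\rho_0,\dots,\rho_L$ satisfying
\begin{equation}\label{eq:invariant}
    \Psi_{w_j}\bigl(\rho_j(x)\bigr)\le D_j\qquad\text{for every }x\in Q_n.
\end{equation}
The map $\rho_j$ will be determined by $A$ and the $Z_{i,\ell}$ with $i\le j$. Each value $\rho_j(x)$ will have the form $Ax+\sum_{i\le j}a_i\zeta_{i,\ell_i}(x)$, with $a_i\in\mathcal A_i$ and $\ell_i$ depending on $x$. Start with $\rho_0(x)=Ax$. Then \eqref{eq:invariant} holds because $\Psi_{w_0}\le k/\sqrt n=D_0$ everywhere.

Suppose that $\rho_{j-1}$ has been constructed and that the conclusion of Lemma~\ref{lem:clusters} holds for $j$. Condition on $A$ and the $Z_{i,\ell}$ with $i<j$, and write $w,\eta,U$ for $w_j,\eta_j,U_j$. Let $d(x)$ be the Hamming distance from $x$ to the set of $j$-suspect points, with $d(x)=\infty$ if there are none. Put
\[
    a(x)=\frac{\sqrt3}{w}\max\bigl(w^2-d(x),\,0\bigr)\in\mathcal A_j .
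\]
This function is even and vanishes outside the halos. For every $x$,
\begin{equation}\label{eq:mean}
    \Psi_{\sqrt{w^2+a(x)^2}}\bigl(\rho_{j-1}(x)\bigr)\le(1+\eta)^3D_{j-1}.
\end{equation}
Indeed, if $x$ is $j$-suspect, then the scale in \eqref{eq:mean} is $2w=w_{j-1}$, and \eqref{eq:invariant} for $j-1$ applies. If $x$ is not $j$-suspect, then the first condition in \eqref{eq:suspect} holds for the history defining $\rho_{j-1}(x)$, so the second must fail.

Fix $x$ and $\ell$. The vector $Z_{j,\ell}x/\sqrt n$ is a standard Gaussian vector, and each coordinate is altered by the truncation with probability at most $2e^{-8J}$. By \eqref{eq:heat} and \eqref{eq:mean},
\[
    \E\,\Psi_w\bigl(\rho_{j-1}(x)+a(x)\zeta_{j,\ell}(x)\bigr)
    \le(1+\eta)^3D_{j-1}+2ke^{-8J}
    \le(1+\eta)^4D_{j-1}.
\]
The coordinates of $\zeta_{j,\ell}(x)$ are independent, so \eqref{eq:upper} gives
\[
    \Prob\Bigl(\Psi_w\bigl(\rho_{j-1}(x)+a(x)\zeta_{j,\ell}(x)\bigr)>D_j\Bigr)\le e^{-50U}.
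\]
Say that $\ell$ \emph{suits} a $j$-cluster if this event occurs at no point of its halo. A given $\ell$ fails to suit a given cluster with probability at most $e^{23U-50U}\le1/4$, independently for different $\ell$. There are at most $2^n$ clusters. So, with probability at least $1-2^n4^{-n}$, every cluster is suited by some $\ell$.

In that case, let $\ell(x)$ be the least index suiting the cluster whose halo contains $x$, and put $\ell(x)=1$ outside the halos. Define
\[
    \rho_j(x)=\rho_{j-1}(x)+a(x)\,\zeta_{j,\ell(x)}(x).
\]
This map is odd, since $a$ and $\ell$ are even. It satisfies \eqref{eq:invariant} on the halos by the choice of $\ell(x)$, and elsewhere by \eqref{eq:mean}.

The probability that some stage fails is at most $2L\cdot2^{-n}$. Our matrices have at most $n^4$ entries in all, so the probability that some entry exceeds $K$ in absolute value is at most $2n^4e^{-8J}$. Both bounds tend to zero. Fix an outcome in which neither event occurs, and put $\rho=\rho_L$.

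Let $x,x'$ be neighbours. Then $\|Ax-Ax'\|_\infty\le2K$. At stage $j$, the points $x$ and $x'$ cannot lie in different halos, and the index $\ell$ is irrelevant where $a$ vanishes. So we may take $\ell(x)=\ell(x')$. The terms added at $x$ and $x'$ then differ in each coordinate by at most
\[
    |a(x)-a(x')|\,K+\sqrt3\,w_j\cdot\frac{2K}{\sqrt n}
    \le\frac{\sqrt3\,K}{w_j}+2\sqrt3\,K\,2^{-j}.
\]
Since $\sum_j1/w_j\le2/w_L\le1$, we obtain
\[
    \|\rho(x)-\rho(x')\|_\infty\le(2+3\sqrt3)K\le36\sqrt J. \qedhere
\]
\end{proof}

\section{Completion of the proof}

Suppose that a non-bipartite cubelike graph has a $t$-fold colouring with $k$ colours. Then $k\ge2t$, and Lemmas~\ref{lem:reduction}(a) and~\ref{lem:balancing} give
\[
    k-2t\ \ge\ \frac{\sqrt k}{6}\ \ge\ \frac{\sqrt{2t}}{6}\ \ge\ \frac{\sqrt t}{5}.
\]
This proves Theorem~\ref{thm:main}(a).

For (b), let $t$ be large, and choose $n=4^J$ with $t\le100n<4t$. Take $\rho$ from Lemma~\ref{lem:bent}. For $1\le i\le200n$, let $h_i(x)$ be the sign of the $i$th coordinate of $\rho(x)$ if that coordinate exceeds $18\sqrt J$ in absolute value, and let $h_i(x)=0$ otherwise. By Lemma~\ref{lem:bent}, each $h_i$ is a separator.

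Since $w_L\ge18\sqrt J$, every $i$ with $h_i(x)=0$ contributes at least $e^{-1/2}/w_L$ to $\Psi_{w_L}(\rho(x))$. Hence the number of separators vanishing at any point is at most
\[
    \mu=\bigl\lfloor e^{1/2}w_LD_L\bigr\rfloor=O\bigl(\sqrt{nJ}\bigr)=O\bigl(\sqrt{t\log t}\bigr).
\]
For large $t$ we have $t+\mu\le200n$, so we may apply Lemma~\ref{lem:reduction}(b) to $h_1,\dots,h_{t+\mu}$. This gives
\[
    \chi_t(F_n)\le2t+O\bigl(\sqrt{t\log t}\bigr).
\]
The finitely many remaining values of $t\ge2$ are covered by $F_2=K_4$, after enlarging $C$. The proof of Theorem~\ref{thm:main} is complete.

Finally, we return to ordinary colourings. Call two vertices \emph{twins} if they have the same closed neighbourhood. In $\Cay(V,S)$, the twin classes are the cosets of the stabiliser of $S\cup\{0\}$ in $V$. Their common size is therefore a power of two.

\begin{corollary}\label{cor:gaps}
Let $t\ge2$ be a power of two. No cubelike graph whose twin classes have size at least $t$ has chromatic number strictly between $2t$ and $2t+\sqrt t/5$. Some such graph has chromatic number greater than $2t$ and at most $2t+C\sqrt{t\log t}$.
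\end{corollary}

\begin{proof}
Let $G=\Cay(V,S)$ be such a graph, and choose a subgroup $W$ of order $t$ that stabilises $S\cup\{0\}$. Then $G$ arises from the cubelike graph $G_0=\Cay(V/W,(S\setminus W)/W)$ by replacing each vertex with a copy of $K_t$ and each edge with a complete bipartite graph. Thus $\chi(G)=\chi_t(G_0)$. This is at most $2t$ if $G_0$ is bipartite, and at least $2t+\sqrt t/5$ otherwise.

Conversely, the same replacement turns any cubelike graph $G_0$ into a cubelike graph whose twin classes have size at least $t$. Taking $G_0$ from Theorem~\ref{thm:main}(b) gives the second assertion.
\end{proof}

\end{document}
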